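# Quenched disorder does not round the phase transition of Toom's model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Toom's north-east-center model with deaths on $\mathbb Z^2$, when the death probabilities are i.i.d. in space and frozen in time. The corresponding mean-field model has a discontinuous transition. Villa Martín, Bonachela and Muñoz conjectured that quenched disorder makes every such transition continuous in dimensions $d\le2$, in analogy with the Imry–Ma phenomenon in equilibrium. We show that this is false in $d=2$. Whenever the death probabilities are bounded away from $0$, either the density stays bounded away from $0$, or it is at most $Ce^{-c\sqrt t}$ at time $t$. The second alternative holds for an open set of laws of the environment. Consequently the density is positive at the critical point, for weak as well as for strong disorder.

## 1. Introduction and results

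**1.1 Preliminaries.** Toom's model with deaths is a threshold 2 contact process in discrete time. Each site $x\in\mathbb Z^2$ is vacant (state 0) or occupied (state 1), and has the neighborhood
$$\mathcal N_x=\{x,\ x+(1,0),\ x+(0,1)\}.$$
The environment is an i.i.d. family $(q_x)_{x\in\mathbb Z^2}$, with common law $\mu$ on $[0,1]$. Given the environment and the configuration at time $t-1$, the sites are updated independently:

- If at least 2 sites of $\mathcal N_x$ are occupied, then $x$ is occupied at time $t$ with probability $1-q_x$.
- Otherwise $x$ is vacant at time $t$.

The empty configuration is absorbing.

To construct the process, take i.i.d. uniform variables $U_{x,t}\in[0,1]$, $(x,t)\in\mathbb Z^2\times\mathbb Z$, independent of the environment. Put a *mark* at $(x,t)$ when $U_{x,t}\le q_x$. Then $x$ is vacant at time $t$ iff $(x,t)$ is marked or at least 2 sites of $\mathcal N_x$ are vacant at time $t-1$. We write $\mathbb P$ for the joint law of the environment and the marks.

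Let $(\eta_t)_{t\ge0}$ be the process started with all sites occupied, and set
$$\rho_{\mu;t}=\mathbb P(\eta_t(0)=1),\qquad \rho_\mu=\lim_{t\to\infty}\rho_{\mu;t}.$$
We say that the process *survives* if $\rho_\mu>0$. The limit exists, and it describes the process in almost every fixed environment.

**Proposition 1.** *The density $\rho_{\mu;t}$ is non-increasing in $t$. For almost every environment, $\eta_t$ converges in distribution to a configuration whose spatial density is almost surely $\rho_\mu$.*

*Proof.* Start with all sites occupied at time $-t$. Given the environment, the configuration at time $0$ is distributed as $\eta_t$, and it decreases as $t$ grows. Its limit is a translation covariant function of the i.i.d. family $(q_x,(U_{x,t})_t)_{x\in\mathbb Z^2}$, so the ergodic theorem applies. ∎

**1.2 The mean-field model and the rounding conjecture.** If the three states in $\mathcal N_x$ were independent of each other and of $q_x$, the density would satisfy
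$$\rho_{t+1}=(1-\bar q)(3\rho_t^2-2\rho_t^3),\qquad\rho_0=1,$$
where $\bar q$ is the mean of $\mu$. The limit is at least $3/4$ for $\bar q\le1/9$, and is $0$ for $\bar q>1/9$. So the mean-field transition is discontinuous.

For equilibrium systems in dimensions $d\le2$, an arbitrarily weak random field removes any jump of the quantity to which it is coupled. This was predicted in [IM] and proved in [AW]. Villa Martín, Bonachela and Muñoz [VBM] proposed that the principle extends to systems with an absorbing state. In their simulations a discontinuous two-dimensional transition became continuous once quenched disorder was added, with behavior compatible with disordered directed percolation. They concluded that low-dimensional systems with quenched disorder have no first-order transitions, even out of equilibrium. We call this the rounding conjecture.

**1.3 Results for the process in a random environment.** For $0<a<1$, let $\mathcal M_a$ be the set of probability measures on $[a,1]$, with the topology of weak convergence.

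**Theorem 1.** *Let $0<a<1$. Each $\mu\in\mathcal M_a$ satisfies either*
$$\rho_\mu>0,\tag{1.1}$$
*or, for some $c,C\in(0,\infty)$,*
$$\rho_{\mu;t}\le Ce^{-c\sqrt t}\quad\text{for all }t\ge0.\tag{1.2}$$
*The laws that satisfy (1.2) form an open subset of $\mathcal M_a$.*

To obtain a critical point, fix $M\in[1,\infty)$ and i.i.d. variables $\xi_x$ with an arbitrary law on $[1,M]$. For $0<s\le1$, let $\mu_s$ be the law of $q_x=\min\{s\xi_x,1\}$.

**Corollary 1.** *There is $s_{\rm c}\in(0,1)$ such that*
$$\rho_{\mu_s}\ge\rho_{\mu_{s_{\rm c}}}>0\quad\text{for }s\le s_{\rm c},\qquad\qquad\rho_{\mu_s}=0\quad\text{for }s>s_{\rm c}.$$
*In particular, the rounding conjecture is false in dimension 2.*

*Proof.* The set of marks increases with $s$, so $\rho_{\mu_s}$ is non-increasing. It vanishes at $s=1$. By Toom's stability theorem [Toom], the process with a small enough constant death probability survives (see [SST] for an explicit bound). Since $q_x\le sM$, our process survives for small $s$. Finally, $s\mapsto\mu_s$ is continuous from $[a,1]$ to $\mathcal M_a$ for every $a$. By Theorem 1, the set of $s$ with $\rho_{\mu_s}>0$ is therefore closed in $(0,1]$. ∎

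Note that (1.2) holds for every $s>s_{\rm c}$. So there is also no Griffiths phase with power-law decay of the density.

*Remark on the scope of the result:* Toom's rule is not reflection symmetric, and the proof uses the drift of vacant regions relative to the environment. It does not cover symmetric neighborhoods, the drift-free version of the rule on the triangular lattice, or dimension 1. It refutes the general principle of [VBM], but says nothing about the particular model simulated there.

**1.4 Related previous results.** Simulations of a naming game with several absorbing states indicate that its discontinuous transition survives disorder [NB]. The heuristic explanation given there distinguishes such systems from those with a single absorbing state. Random fields were also found not to destroy the transition of a contact process with two symmetric absorbing states [BV]. We know of no earlier rigorous counterexample to the rounding conjecture.

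Without disorder, the first-order transition of Toom's model was studied numerically in [BG], and that of a triangular-lattice analogue in [PH]. Exponential decay beyond the critical point, for attractive automata without disorder, is proved in [Har]. That paper also develops the correspondence with bootstrap percolation that we use. A discontinuous transition for a planar bootstrap percolation model was proved in [TB], by a different mechanism.

For threshold contact processes on trees, discontinuity was proved in [DG], [FS] and [CD]. As in [FS], we obtain survival at the critical point by showing that extinction is equivalent to a strict inequality for finitely many local probabilities. On trees such a condition comes from the independence of different branches. Here it concerns the speeds of vacant fronts.

**1.5 Organization of the paper.** In Section 2 we define three types of vacant fronts and a finite-volume condition (E), which says that some space-time direction is overtaken by all three. In Section 3 we show that (E) implies (1.2). Sections 4 and 5 show that (1.1) holds when (E) fails. In Section 4 we prove that the probability that a front gets ahead of its optimal course by a distance of order $R$ is summable over dyadic $R$. In Section 5 we show that a front can follow any vacant path, and deduce that vacant paths which travel far are too rare to fill space.

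## 2. Bootstrap percolation and a finite-volume condition

Fix $\mu\in\mathcal M_a$. Identify $(x,t)$ with the site
$$z=(-x_1,\,-x_2,\ t+x_1+x_2)\in\mathbb Z^3.$$
Then $t=z_1+z_2+z_3$, and the three points consulted by $z$ are its *parents* $z-e_1$, $z-e_2$, $z-e_3$. The history of one site of $\mathbb Z^2$ becomes a *column*, that is, a line parallel to $e_3$. From now on $x,y,z$ denote sites of $\mathbb Z^3$, ordered coordinatewise, and $[x,y]=\{z:x\le z\le y\}$.

The set $D$ of marks has the following properties.

- **(D1)** Its law is translation invariant, and its restrictions to distinct columns are independent.
- **(D2)** Events that are increasing in $D$ are positively correlated. This is Harris' inequality for the independent variables $q_x$ and $-U_{x,t}$.
- **(D3)** The probability of an event that depends on finitely many sites is a polynomial in the moments of $\mu$, and so is continuous in $\mu$.

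For $A\subset\Lambda\subset\mathbb Z^3$, let $[A]_\Lambda$ be obtained from $A$ by repeatedly adding the sites of $\Lambda$ that have at least two parents in the current set. Write $[A]=[A]_{\mathbb Z^3}$, and call $A$ *closed* if $[A]=A$. The construction in Subsection 1.1 gives
$$\rho_{\mu;t}=\mathbb P\big(0\notin[D\cap\{z_1+z_2+z_3>-t\}]\big),\qquad\rho_\mu=\mathbb P(0\notin[D]).\tag{2.1}$$

A *path* is a finite sequence of sites, each a parent of the next. The *ancestors* of $y$ in a set $V$ are the first sites of the paths in $V$ that end at $y$. Induction on the stage at which a site is added gives two facts.

- **(B1)** Whether $y\in[A]_\Lambda$ depends only on $A\cap\{z\le y\}$.
- **(B2)** If $W$ is the set of ancestors of $y$ in $[A]_\Lambda$, then $W=[A\cap W]_W$.

Whenever an index $i\in\{1,2,3\}$ is given, $j$ and $k$ denote the other two. The *front of type $i$* with corner $x$ is
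$$Q_i(x)=\{z:\ z_i\le x_i,\ z_j\ge x_j,\ z_k\ge x_k\}.$$
Note that $y\in Q_i(x)$ implies $Q_i(y)\subset Q_i(x)$.

**Lemma 1.** *Suppose that a closed set $A$ contains $Q_i(x)$, and also a path that starts in $Q_i(x)$ and ends at $y$. Then $Q_i(y)\subset A$.*

*Proof.* We use induction along the path. Suppose that $Q_i(z)\subset A$, and let $z'\in A$ be the next site. If the step is $e_j$ or $e_k$, then $z'\in Q_i(z)$ and there is nothing to prove. If $z'=z+e_i$, we need $z'+me_j+ne_k\in A$ for all $m,n\ge0$. This follows by induction on $m+n$. Indeed, when $m+n>0$ this site has one parent in $Q_i(z)$, and another of the same form with a smaller value of $m+n$. ∎

For $x\le y$ and $\Lambda\subset\mathbb Z^3$, we write
$$x\to_iy\ \text{ via }\Lambda\qquad\text{if}\qquad Q_i(y)\subset[\,Q_i(x)\cup(D\cap\Lambda)\,].$$
This event is increasing in $D$ and in $\Lambda$. Such moves can be concatenated, via the union of the sets involved. The moves $x\to_ix+e_j$ and $x\to_ix+e_k$ need no marks, and we call them *free*.

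By Lemma 1, a move holds as soon as the closure contains the finite segment $\{y-me_i:0\le m\le y_i-x_i\}$. Hence:

- **(B3)** The event that $x\to_iy$ via $\Lambda$ depends only on the marks in $\Lambda\cap\{z\le y\}$. If it holds, it holds via a finite subset of $\Lambda$.

For $y\in\mathbb Z_+^3$, set
$$p_i(y)=\mathbb P(0\to_iy\text{ via }\mathbb Z_+^3)=\mathbb P(0\to_iy\text{ via }[0,y]).$$
Let $\mathcal U_i$ be the set of $v\in(0,\infty)^3$ such that, for some $y\in\mathbb Z^3_+$,
$$p_i(y)\,\frac{y_i}{v_i}>\max\Big\{\frac{y_j+1}{v_j},\frac{y_k+1}{v_k}\Big\}.\tag{2.2}$$
This is an open cone, made of the directions that fronts of type $i$ can overtake. Our finite-volume condition is
$$\mathcal U_1\cap\mathcal U_2\cap\mathcal U_3\ne\emptyset.\tag{E}$$

**Proposition 2.** *If (E) holds, then (1.2) holds.*

**Proposition 3.** *If (E) fails, then (1.1) holds.*

*Proof of Theorem 1, given these propositions.* They give the dichotomy, and show that (1.2) is equivalent to (E). Condition (E) is witnessed by one vector $v$ and three strict inequalities (2.2). By (D3), these inequalities persist in a neighborhood of $\mu$. ∎

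We finish this section with two lemmas on the sets $\mathcal U_i$. Call $u\in[0,\infty)^3$ *$i$-attainable* if there are $y^n\in\mathbb Z_+^3$ with $y^n/n\to u$ and $p_i(y^n)\to1$. Concatenation gives $p_i(y+y')\ge p_i(y)+p_i(y')-1$, so the $i$-attainable vectors form a convex cone. From (2.2),
$$u\text{ is $i$-attainable and }\ \frac{u_i}{v_i}>\max\Big\{\frac{u_j}{v_j},\frac{u_k}{v_k}\Big\}\quad\Longrightarrow\quad v\in\mathcal U_i.\tag{2.3}$$

**Lemma 2.** *Let $(S_n)$ be a random walk from $0$, defined on our probability space, with bounded i.i.d. increments in $\mathbb Z_+^3$ of mean $u$. Suppose that, for some integer $J\ge0$ and all $n$, $S_n\to_iS_{n+1}$ via $[-J,\infty)^3$. Then $u$ is $i$-attainable. In particular, $ae_i+e_j$ is $i$-attainable for each $j\ne i$.*

*Proof.* Choose $\epsilon_n\to0$ with $\mathbb P(\|S_n/n-u\|_\infty>\epsilon_n)\to0$. Put $y^n_i=\lfloor n(u_i-\epsilon_n)^+\rfloor$, and $y^n_l=\lceil n(u_l+\epsilon_n)\rceil$ for $l=j,k$. Then
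$$y^n\in\mathbb Z^3_+,\qquad y^n/n\to u,\qquad\mathbb P(y^n\in Q_i(S_n))\to1.\tag{2.4}$$
Let $x=-J(e_j+e_k)$. The move $x\to_i0$ is free, and the sites of $[-J,\infty)^3$ outside $x+\mathbb Z_+^3$ already belong to $Q_i(x)$. So on the event in (2.4), $x\to_iy^n$ via $x+\mathbb Z_+^3$. Thus $p_i(y^n-x)\to1$.

For the last claim, let the increment be $e_i+e_j$ if the uniform variable at $S_n+e_i$ is at most $a$, and $e_j$ otherwise. In the first case $S_n+e_i$ is marked, and Lemma 1 gives the move. ∎

The next argument is the usual derivation of a Knaster–Kuratowski–Mazurkiewicz covering statement from Brouwer's theorem.

**Lemma 3.** *If (E) fails, then some $v\in(0,\infty)^3$ lies in none of the sets $\mathcal U_i$.*

*Proof.* Let $\Sigma=\{v\in[0,1]^3:v_1+v_2+v_3=1\}$ and
$$\mathcal W_i=(\mathcal U_i\cap\Sigma)\cup\{v\in\Sigma:v_i<a\max\{v_j,v_k\}\}.$$
This set is open in $\Sigma$, contains the face $\{v_i=0\}$, and does not contain $e_i$. By Lemma 2 and (2.3), it agrees with $\mathcal U_i$ on the interior of $\Sigma$. So the open set $\mathcal W_1\cap\mathcal W_2\cap\mathcal W_3$ is empty.

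Let $d_i(v)=\operatorname{dist}(v,\Sigma\setminus\mathcal W_i)$. The map $v\mapsto(v+d(v))/(1+\|d(v)\|_1)$ has a fixed point $v\in\Sigma$, and there $d(v)=\|d(v)\|_1v$. If $d(v)\ne0$, then for each $i$ either $v_i=0$ or $d_i(v)>0$. This puts $v$ in all three sets $\mathcal W_i$, which is impossible. So $d(v)=0$, and $v$ lies in none of them. In particular its coordinates are positive. ∎

## 3. The regime of extinction

In this section we prove Proposition 2, by showing that a finite set of marks can generate a vacant cone. Fix $v\in\mathcal U_1\cap\mathcal U_2\cap\mathcal U_3$, scaled so that all $v_l\ge1$. We use the coordinates
$$w_l(z)=z_l/v_l,\qquad l=1,2,3.$$

**Lemma 4.** *There are $\delta\in(0,1)$ and $c>0$ such that, for each $i$ and all large $n$, the site*
$$y^{i,n}=\lceil(1+\delta)nv_i\rceil e_i+\lfloor nv_j\rfloor e_j+\lfloor nv_k\rfloor e_k$$
*satisfies $p_i(y^{i,n})\ge1-e^{-cn}$.*

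*Proof.* Take $y$ as in (2.2), and let $m$ be the right-hand side of (2.2). Starting at $0$, make $N=\lfloor n/m\rfloor$ trials. A trial from $S$ succeeds if $S\to_iS+y$ via $[S,S+y]$. After a success move to $S+y+e_j+e_k$. After a failure make the free move to $S+y-y_ie_i+e_j+e_k$.

The boxes examined have disjoint ranges in both of the coordinates $j,k$. One of these indices is 1 or 2, so the boxes use disjoint sets of columns. The number of successes is therefore binomial with parameters $N$ and $p_i(y)$. Since $p_i(y)y_i/m>v_i$, for small $\delta$ the final position $S$ satisfies $y^{i,n}\in Q_i(S)$, except with exponentially small probability. ∎

Let $\bar w(z)$ be the average of the three numbers $w_l(z)$, and let $\pi(z)=w(z)-\bar w(z)(1,1,1)$. With $\|\cdot\|$ the Euclidean norm, define
$$\kappa=\delta/36,\qquad\mathcal C=\{z\in\mathbb Z^3:\|\pi(z)\|\le\kappa\bar w(z)\},\qquad n(z)=\lfloor\kappa^2\bar w(z)/4\rfloor.$$
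Let $F_i(z)$ be the face of the box $[z-y^{i,n(z)},z]$ on which the $i$-th coordinate is smallest.

**Lemma 5.** *If $z\in\mathcal C$ and $\bar w(z)$ is large enough, then either two parents of $z$ lie in $\mathcal C$, or $F_i(z)\subset\mathcal C$ for some $i$.*

*Proof.* Write $m=\bar w(z)$, $n=n(z)$ and $r=\|\pi(z)\|$. If $r\le\kappa m/2$, all parents of $z$ lie in $\mathcal C$. Otherwise let $u=\pi(z)/r$, a unit vector whose coordinates add up to $0$. If $w(z')=w(z)-h$, then
$$\|\pi(z')\|\le r-\langle u,h\rangle+\frac{\|h\|^2}{\kappa m},\qquad\bar w(z')\ge m-\|h\|.$$
Hence $z'\in\mathcal C$ provided that
$$\|h\|\le\kappa^2m\qquad\text{and}\qquad\langle u,h\rangle\ge2\kappa\|h\|.\tag{3.1}$$
If two coordinates of $u$ are at least $2\kappa$, the two corresponding parents satisfy (3.1).

Otherwise, let $u_i$ be the largest coordinate, so that $u_i\ge1/3$ and $u_j,u_k<2\kappa$. For $z'\in F_i(z)$ we have $(1+\delta)n\le h_i\le3n$ and $0\le h_j,h_k\le n$. Therefore $\|h\|\le4n\le\kappa^2m$, and
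$$\langle u,h\rangle\ge(1+\delta)nu_i+n(u_j-2\kappa)+n(u_k-2\kappa)=n(\delta u_i-4\kappa)\ge8\kappa n.$$
This gives (3.1). ∎

*Proof of Proposition 2.* Call $z\in\mathcal C$ *good* if, for each $i$, $z-y^{i,n(z)}\to_iz$ via the box $B=[z-y^{i,n(z)},z]$. In that case
$$z\in[F_i(z)\cup(D\cap B)].\tag{3.2}$$
Indeed, by (B1) the closure that defines the move contains no site whose $j$-th or $k$-th coordinate is below the range of $B$. So the sites of $B\setminus F_i(z)$ are added using only parents in $B$.

By Lemma 4, $z$ fails to be good with probability at most $3e^{-cn(z)}$. Choose $m_0$ so large that Lemmas 4 and 5 apply when $\bar w(z)\ge m_0$, and that these probabilities add up to at most $1/2$ over such $z\in\mathcal C$. For $m_0\le L\le\infty$, let $A_L$ be the event that all sites of $\mathcal C$ with $\bar w<m_0$ are marked, and all those with $m_0\le\bar w\le L$ are good. Using (D2), for some $c',C'\in(0,\infty)$,
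$$\mathbb P(A_\infty)>0,\qquad\mathbb P(A_L\setminus A_\infty)\le C'e^{-c'L}.$$
The event $A_L$ depends only on the marks in $[0,2Lv]$. On $A_\infty$, Lemma 5, (3.2) and induction on $\bar w(z)$ give $\mathcal C\subset[D\cap\mathbb Z_+^3]$.

Let $L$ be a large integer, and let $x^r=-\lfloor3rLv\rfloor$, rounded coordinatewise, for $1\le r\le L$. The translates of $A_L$ by these sites depend on disjoint sets of columns, so they are independent. Also $0\in x^r+\mathcal C$. Hence, if the translate of $A_\infty$ by $x^r$ occurs, then $0\in[D\cap\{z\ge x^r\}]$. For $t>3L^2\|v\|_1$, (2.1) now gives
$$\rho_{\mu;t}\le(1-\mathbb P(A_\infty))^L+LC'e^{-c'L}.$$
Taking $L$ of order $\sqrt t$ proves (1.2). ∎

## 4. The regime of survival: motion of the fronts

In this section and the next we assume that (E) fails. Fix $v$ as in Lemma 3, scaled so that all $v_l\ge1$, and again put $w_l(z)=z_l/v_l$. Define
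$$|z|=\max_{l,l'}|w_l(z)-w_{l'}(z)|,\qquad T(R)=\{z\in\mathbb Z^3:|z|\le R\},\qquad\ell(z)=z_1+z_2.$$
The seminorm $|\cdot|$ vanishes exactly on $\mathbb Rv$, so $T(R)$ is an infinite tube in the direction $v$. We call $\ell(z)$ the *level* of $z$. Each column lies in one level, so the marks in different levels are independent. Along a path the level increases by 0 or 1 at each step. Since $\ell(v)>0$, there is $C_0<\infty$ with
$$\|z\|_\infty\le C_0(|z|+|\ell(z)|).\tag{4.1}$$

For each type of front we choose a free step $f_i$, a lateral coordinate $\lambda_i$ and a height $\psi_i$:

| $i$ | $f_i$ | $\lambda_i$ | $\psi_i$ |
|---|---|---|---|
| 1 | $e_2$ | $w_2-w_1$ | $w_1-w_3$ |
| 2 | $e_1$ | $w_1-w_2$ | $w_2-w_3$ |
| 3 | $e_1$ | $w_1-w_2$ | $w_3-w_2$ |

We omit $i$ from the notation when it is fixed. In each case $\psi(f)=0$, $0<\lambda(f)\le1$, $\ell(f)=1$, and $\lambda$ is constant on columns.

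For $n\ge1$, the best gain in height across a strip is
$$Y_n(x)=\sup\big\{\lfloor\psi(y-x)\rfloor:\ y\ge x,\ \lambda(y-x)\le n-1,\ x\to y\text{ via }\{z:0<\lambda(z-x)\le n-1\}\big\}.$$
It is non-negative, since $y=x$ is allowed. Put $Y_n=Y_n(0)$ and
$$\Gamma_i=\sup_{n\ge1}\ \mathbb EY_n/n.$$
When the supremum defining $Y_n(x)$ is finite, choose a maximizer $y$ by a fixed translation covariant rule, and add free steps $f$ until $\lambda(y-x)\in[n-1,n)$. This does not change $\psi$. We call the resulting site the *exit point*.

We also need a truncated version. Define $Y_n^J(x)$ and its exit point in the same way, but with the maximizer and the marks restricted to $x+[-J,J]^3$. By (B3), $Y_n^J\uparrow Y_n$ as $J\to\infty$.

Let $S_0=0$, and let $S_{m+1}$ be the exit point for $Y^J_n(S_m)$. This step examines only columns with $\lambda(S_m)<\lambda\le\lambda(S_{m+1})$. By (D1), the increments are i.i.d., and they are bounded and lie in $\mathbb Z^3_+$. We call $(S_m)$ the *$(n,J)$-walk*. By Lemma 2 its mean increment $u$ is $i$-attainable, and
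$$n-1\le\lambda(u)\le n,\qquad\psi(u)\ge\mathbb EY_n^J\ge0.\tag{4.2}$$

The linear function
$$\varphi_i=\psi_i-\Gamma_i\lambda_i$$
measures how far a front of type $i$ is ahead of its optimal course.

**Lemma 6.** *We have $0<\Gamma_1,\Gamma_2<\infty$ and $0\le\Gamma_3\le1$. Consequently there is $c_0>0$ such that*
$$\max_i\varphi_i(z)\ge c_0|z|\qquad\text{for all }z.\tag{4.3}$$
*Moreover, if $\varphi_i(z)>0$ and $z_j,z_k\ge0$, then $z_i>0$.*

*Proof.* Let $u$ be as in (4.2). For $i=3$, the inequality $\psi(u)>\lambda(u)\ge0$ would give $w_3(u)>w_1(u)\ge w_2(u)$. By (2.3) this contradicts $v\notin\mathcal U_3$. So $\mathbb EY_n^J\le n$ for all $n$ and $J$, and $\Gamma_3\le1$.

For $i=1$, the vector $u'=u+(2nv_1/a)(ae_1+e_3)$ is $1$-attainable, and $w_1(u')-w_2(u')=2n-\lambda(u)>0$. Since $v\notin\mathcal U_1$, we must have $w_1(u')\le w_3(u')$. This gives $\psi(u)\le2nv_1/(av_3)$, so $\Gamma_1<\infty$.

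Next take $N$ large, and then $n$ large. If the sites $Ne_2+me_1$, $1\le m\le\lceil v_1\rceil$, are all marked, then $Y_n\ge1$ by Lemma 1. So $\Gamma_1>0$. The case $i=2$ is symmetric.

Explicitly,
$$\varphi_1=(1+\Gamma_1)w_1-\Gamma_1w_2-w_3,\qquad\varphi_2=(1+\Gamma_2)w_2-\Gamma_2w_1-w_3,$$
$$\varphi_3=w_3-\Gamma_3w_1-(1-\Gamma_3)w_2.$$
The last claim of the lemma follows from the signs of the coefficients.

Suppose that all three functions are non-positive at some $z\in\mathbb R^3$. If $w_3(z)$ is the largest of the $w_l(z)$, then $\varphi_3(z)\le0$ forces $w_1(z)$ or $w_2(z)$ to be equally large. If $w_1(z)$ or $w_2(z)$ is the largest, then $\varphi_1(z)\le0$ or $\varphi_2(z)\le0$ forces all three to be equal. So $|z|=0$. Now (4.3) follows by homogeneity and compactness in $\mathbb R^3/\mathbb Rv$. ∎

We will use the subadditive ergodic theorem of [Lig] in the following form. Let $X_{m,n}\ge0$, $0\le m<n$, satisfy $X_{0,n}\ge X_{0,m}+X_{m,n}$. Suppose that the law of $(X_{m,m+r})_{r\ge1}$ does not depend on $m$, that $(X_{mr,(m+1)r})_{m\ge0}$ is i.i.d. for each $r$, and that $\Gamma=\sup_n\mathbb EX_{0,n}/n<\infty$. Then $X_{0,n}/n\to\Gamma$ almost surely and in $L^1$.

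**Lemma 7.** *For each $i$ and $\delta>0$,*
$$\sum_{m\ge0}\mathbb P\big(Y_{2^m}\ge(\Gamma+\delta)2^m\big)<\infty.$$

*Proof.* By Lemma 6 the variables $Y_n(x)$ are almost surely finite. Let $x_0=0$, let $x_m$ be the exit point for $Y_m$, and put $X_{m,n}=Y_{n-m}(x_m)$. For $m\ge1$ we have $\lambda(x_m)\in[m-1,m)$, so the strip used by $X_{m,n}$ lies in $\{m-1<\lambda\le n-1\}$. Concatenation gives $X_{0,n}\ge X_{0,m}+X_{m,n}$.

Let $\mathcal F_m$ be generated by the marks in $\{\lambda\le m-1\}$. Then $x_m$ is $\mathcal F_m$-measurable and $X_{m,n}$ is $\mathcal F_n$-measurable. By (D1), the sequence $(X_{m,m+r})_{r\ge1}$ is independent of $\mathcal F_m$ and has the law of $(Y_r)_{r\ge1}$. The hypotheses above follow, and so $X_{0,n}/n\to\Gamma$ almost surely. Hence
$$\limsup_{m\to\infty}2^{-m}X_{2^m,2^{m+1}}\le\lim_{m\to\infty}2^{-m}\big(X_{0,2^{m+1}}-X_{0,2^m}\big)=\Gamma.$$
The variables $X_{2^m,2^{m+1}}$ are independent, and have the laws of the $Y_{2^m}$. If the series diverged, the second Borel–Cantelli lemma would contradict the last display. ∎

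**Lemma 8.** *For each $i$, each $\delta>0$ and all large real $L$, there is a deterministic site $b(L)\in\mathbb Z_+^3$ with $L-1<\lambda(b(L))\le L$ and $\psi(b(L))\ge(\Gamma-\delta)L$, such that*
$$\mathbb P\big(0\to b(L)\text{ via }\{0<\lambda\le L,\ \ell>0\}\big)\ge1/2.$$

*Proof.* Choose $n\ge2$ and $J$ with $\mathbb EY_n^J\ge(\Gamma-\delta/2)n$. By (4.2), $\psi(u)/\lambda(u)\ge\Gamma-\delta/2$. Make the free move to $(2J+1)f$. From there run the $(n,J)$-walk for $N=\lfloor(1-\epsilon)L/\lambda(u)\rfloor$ steps, where $\epsilon>0$ is small, and let $S$ be its final position. The marks used satisfy $\ell>0$ and $0<\lambda\le\lambda(S)$.

As in (2.4), there is a deterministic $b'=Nu+o(L)$ in $\mathbb Z_+^3$ such that
$$\mathbb P\big(b'\in Q_i(S),\ \lambda(S)\le L\big)\to1\qquad\text{as }L\to\infty.$$
For small $\epsilon$ and large $L$, we have $\lambda(b')\le L$ and $\psi(b')\ge(\Gamma-\delta)L$. Adding free steps $f$ to $b'$ gives $b(L)$. ∎

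For $\delta>0$, let $E_i^{R,\delta}(x)$ be the event that some $y\ge x$ satisfies
$$|y-x|\le8R,\qquad\varphi_i(y-x)\ge\delta R,\qquad x\to_iy\text{ via }x+T(8R).\tag{4.4}$$
This event is increasing, and its probability does not depend on $x$. There is no upper bound on $\ell(y-x)$, so the front may take arbitrarily long to get ahead. From now on $R$ ranges over the powers of 2.

**Lemma 9.** *For each $i$ and $\delta>0$, $\ \sum_R\mathbb P(E_i^{R,\delta}(0))<\infty$.*

*Proof.* We bring the front to the tube, let it get ahead, and then take it out on the other side. Apply Lemma 8 with $\delta'=\delta/80$. Let $R$ be large, let $x=b(16R)$, and let $A$ be the event that $0\to x$ via $\{0<\lambda\le16R\}$. By (D2),
$$\mathbb P\big(A\cap E^{R,\delta}_i(x)\big)\ge\tfrac12\,\mathbb P\big(E^{R,\delta}_i(0)\big).$$

List the sites $y\ge x$ of $x+T(8R)$ in order of non-decreasing level. This is possible because, by (4.1), each level contains finitely many of them. Let $y^*$ be the first one that satisfies (4.4). By (B3), the event $A\cap\{y^*=y\}$ depends only on the marks with $\ell\le\ell(y)$.

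Put $L=32R-1-\lambda(y)$. Since $8R-1<\lambda(y)\le24R$, we have $8R-1\le L\le24R$. By Lemma 8 and (D1), conditionally on $A\cap\{y^*=y\}$, the move
$$y\to y+b(L)\quad\text{via }y+\{0<\lambda\le L,\ \ell>0\}$$
has probability at least $1/2$.

The three moves use only marks in $\{0<\lambda\le32R-1\}$. Their endpoint has $\lambda\le32R-1$, and its height $\psi$ is at least
$$(\Gamma-\delta')16R+\Gamma\lambda(y-x)+\delta R+(\Gamma-\delta')L\ \ge\ \Gamma(32R-1)+\delta R/2.$$
So, for large $R$,
$$\mathbb P\big(E_i^{R,\delta}(0)\big)\le4\,\mathbb P\big(Y_{32R}\ge(\Gamma+\delta/128)\,32R\big),$$
and Lemma 7 completes the proof. ∎

## 5. The regime of survival: vacant paths

Let
$$V_R=[D\cap T(R)]_{T(R)}$$
be the vacant set when all sites outside $T(R)$ are frozen in the occupied state. These sets increase to $[D]$. The *displacement* of a path from $z$ to $y$ is $|y-z|$.

By (4.3), a path with large displacement carries some type of front ahead of its course. To use the path, the front must be in place when the path starts. The following event allows it to wait. Let $H_R(r,\tau)$ be the event that
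$$\big[\,(T(r)\cap\{\ell=0\})\ \cup\ (D\cap T(7R)\cap\{\ell>0\})\,\big]$$
contains a path in $T(r)$ from level $0$ to level $\tau$. This event is increasing, depends only on the marks with $\ell>0$, and always holds for $\tau=0$. We claim that
$$\mathbb P(H_R(r,\tau))\to0\qquad\text{as }\tau\to\infty.\tag{5.1}$$

First, $\mu$ is not the point mass at 1, since in that case $D=\mathbb Z^3$ and (E) holds. Each plane $\{z_1=m\}$ meets $T(7R)$ in a bounded number of sites. So these intersections are free of marks with probability bounded away from 0, independently for different $m$. A closure $[A]$ cannot meet such a plane unless $A$ does, because a site of the plane has only one parent outside it. Since $v_1>0$, the path in $H_R(r,\tau)$ must meet the planes for all $m$ in a deterministic interval whose length tends to infinity with $\tau$. This proves (5.1).

We also need nets. Moving along $v$ and rounding shows that every site is within $|\cdot|$-distance 2 of a site in any prescribed level. So for $0<\gamma<1$ there is $N(\gamma)<\infty$ with the following property. For large $R$, each level contains at most $N(\gamma)$ sites of $T(4R)$ such that every site of $T(3R)$ is within $|\cdot|$-distance $\gamma R$ of one of them. We call these sites a *$\gamma R$-net*.

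**Lemma 10.** *For each $\alpha\in(0,1]$ there are $\beta\in(0,1)$ and numbers $\epsilon_R$ with $\sum_R\epsilon_R<\infty$, such that the following holds for all integers $s$ and $\tau\ge1$. Let $A$ be the event that $V_{3R}$ contains a path with displacement at least $\alpha R$ that starts at a level in $[s,s+\tau]$. Then*
$$\mathbb P(A)\ \mathbb P\big(H_R(\beta R,\tau-1)\big)\le\epsilon_R.$$

*Proof.* It suffices to consider large $R$. Put $r=\beta R$ and $K=\lceil C_0(2r+1)\rceil$. Take $C_1$ with $|\varphi_i(z)|\le C_1|z|$ for all $i$ and $z$. Choose $\beta$ so small that, for large $R$,
$$4K\le R,\qquad C_1(r+4K)\le c_0\alpha R/2.\tag{5.2}$$

For $z$ in an $r$-net at level $s$, let $A(z,i)$ be the event that $V_{3R}$ contains a path from some $z'$ to some $y$ with
$$|z'-z|\le r,\qquad0\le\ell(z'-z)\le\tau,\qquad\varphi_i(y-z')\ge c_0\alpha R.$$
These events are increasing, and by (4.3) their union contains $A$.

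Fix $z$ and $i$. Put $g=K(e_i-e_j-e_k)$ and $x=z+2g$, and let $H$ be the translate of $H_R(r,\tau-1)$ by $z+g$. We will show that
$$A(z,i)\cap H\subset E_i^{R,\delta}(x),\qquad\delta=c_0\alpha/2.\tag{5.3}$$
Note that, for any site $x'$,
$$\|d\|_\infty\le K\quad\Longrightarrow\quad x'-g+d\in Q_i(x').\tag{5.4}$$

Suppose that $A(z,i)\cap H$ occurs, and let $W=[Q_i(x)\cup(D\cap(x+T(8R)))]$. Since $|g|\le2K$, both $T(3R)$ and $z+g+T(7R)$ lie in $x+T(8R)$. By (4.1) and (5.4), the set $z+g+(T(r)\cap\{\ell=0\})$ lies in $Q_i(x)$. So $W$ contains $V_{3R}$ and the path given by $H$, and that path starts in $Q_i(x)$.

Choose a site $y'$ on the path given by $H$ with
$$\ell(y'-z-g)=\min\{\ell(z'-z),\tau-1\}.$$
By Lemma 1, $Q_i(y')\subset W$. The vector $d=z'-y'+g$ has $|d|\le2r$ and $|\ell(d)|\le1$. So (4.1) and (5.4) give $z'\in Q_i(y')$. Applying Lemma 1 to the path from $z'$ to $y$, we obtain $Q_i(y)\subset W$.

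It remains to check the other requirements in (4.4). We have $|y-x|\le8R$, because $y\in T(3R)$. Since $|z'-x|\le r+4K$, (5.2) gives $\varphi_i(y-x)\ge\delta R$. For $l=j,k$ we have $y_l\ge z'_l\ge y'_l\ge x_l$, and then the last claim of Lemma 6 gives $y\ge x$. This proves (5.3).

By (D2), $\mathbb P(A(z,i))\,\mathbb P(H)\le\mathbb P(E_i^{R,\delta}(0))$. Summing over $z$ and $i$ gives the result with $\epsilon_R=N(\beta)\sum_i\mathbb P(E_i^{R,\delta}(0))$, which is summable by Lemma 9. ∎

Let $B_R$ be the event that $V_{2R}$ contains a path with displacement larger than $R$ that ends at $0$. Such a path may start arbitrarily far in the past. We handle this by choosing a time scale on which a front can wait with probability bounded below, while old vacant paths are likely to end.

**Lemma 11.** $\sum_R\mathbb P(B_R)<\infty$.

*Proof.* Let $\beta$ and $\epsilon_R$ be given by Lemma 10 for $\alpha=1$. Let $\epsilon'_R$ be the numbers it gives for $\alpha=\beta/3$. Take $R$ large, and put $r=\beta R$ and $N=N(\beta/3)$. By (5.1), there is a smallest integer $\tau\ge1$ with $\mathbb P(H_R(r,\tau))\le1/(2N)$. Then $\mathbb P(H_R(r,\tau-1))>1/(2N)$.

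For $m\in\mathbb Z$, define the following events about paths in $V_{3R}$.

- $L_m$: a path with displacement larger than $R$ ends at level $m\tau$.
- $I_m$: a path with displacement larger than $R$ starts at a level in $[m\tau,(m+1)\tau]$.
- $G_m$: a path with displacement at least $r/3$ starts at level $m\tau$.
- $C_m$: no path goes from level $m\tau$ to level $(m+1)\tau$.

We apply Lemma 10 to $I_m$ with this $\tau$, and to $G_m$ with $1$ in place of $\tau$. This gives
$$\mathbb P(I_m)\le2N\epsilon_R,\qquad\mathbb P(G_m)\le\epsilon'_R.\tag{5.5}$$
Level $m\tau$ contains a site $x$ with $|x|\le R$, and $x+T(2R)\subset T(3R)$. Hence $\mathbb P(L_m)\ge\mathbb P(B_R)$. By (B1), $L_m$ depends only on the marks with $\ell\le m\tau$.

Let $\tilde H_m$ be the union of the translates of $H_R(r,\tau)$ by the sites of an $(r/3)$-net at level $m\tau$. This event has probability at most $1/2$, and by (D1) it is independent of $L_m$. We claim that
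$$G_m^c\cap C_m^c\subset\tilde H_m.\tag{5.6}$$

On the event on the left, take a path from a site $y^0$ at level $m\tau$ to a site $y$ at level $(m+1)\tau$. Take a net point $z$ with $|y^0-z|\le r/3$. Since $G_m$ fails, the path stays within distance $r/3$ of $y^0$. For the same reason, every ancestor of $y$ in $V_{3R}$ at level $m\tau$ is within distance $r/3$ of $y$. So the path and these ancestors lie in $z+T(r)$.

The parents of a site above level $m\tau$ have level at least $m\tau$. By (B2), the path therefore lies in the closure of these ancestors together with the marks in $T(3R)\cap\{\ell>m\tau\}$. As $T(3R)\subset z+T(7R)$, this proves (5.6). Consequently
$$\mathbb P(L_m\cap C_m)\ge\mathbb P(L_m\cap\tilde H_m^c)-\mathbb P(G_m)\ge\tfrac12\mathbb P(B_R)-\epsilon'_R.\tag{5.7}$$

Suppose now that $m<m'$, and that $C_m$ and $L_{m'}$ both occur. The path given by $L_{m'}$ must start above level $m\tau$, since otherwise it would violate $C_m$. So $I_n$ occurs for some $m\le n<m'$. Applying this to consecutive indices for which $L_m\cap C_m$ occurs, we obtain, for every $n\ge1$,
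$$\sum_{m=1}^n\mathbf 1_{L_m\cap C_m}\le1+\sum_{m=1}^n\mathbf 1_{I_m}.$$
Take expectations, divide by $n$, and let $n\to\infty$. By (5.5) and (5.7),
$$\mathbb P(B_R)\le4N\epsilon_R+2\epsilon'_R.$$
Since $N$ does not depend on $R$, the right-hand side is summable. ∎

*Proof of Proposition 3.* Let $W_R$ be the set of ancestors of $0$ in $V_R$, which is empty if $0\notin V_R$. If $B_R$ fails, then $W_{2R}\subset T(R)$. By (B2) this gives $W_{2R}\subset V_R$, and hence $W_{2R}=W_R$. By Lemma 11 and the Borel–Cantelli lemma, the sets $W_R$ are almost surely constant for large $R$. In particular they all lie in one tube, of random finite radius.

Suppose that $\rho_\mu=0$. By (2.1) and translation invariance, $[D]=\mathbb Z^3$ almost surely. Then, for every $n$, the straight path from $-ne_1$ to $0$ lies in $V_R$ for large $R$, so $-ne_1\in\bigcup_RW_R$. Since $|ne_1|=n/v_1$ is unbounded, this is a contradiction. Hence $\rho_\mu>0$. ∎
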